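\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{A Short Proof of the Strong-Partition Bound on the Network Function Computing Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zero-error computation of a function at the single sink node of a directed acyclic network is considered. Guang, Yeung, Yang, and Li bounded the computing capacity, for every network and every target function, in terms of an integer $n_{C,f}$ defined from the strong partitions of a cut set $C$. We give a short proof of their bound. We choose $n_{C,f}$ inputs, independently of the code, and show that every sequence of these inputs can be decoded from the messages on $C$. No equivalence classes of sequences have to be defined or counted. We also give a short direct proof of their second theorem, that the bound is not achievable for the binary maximum function over the reverse butterfly network.
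\end{abstract}

\section{Introduction}

In {\em network function computation}, several source nodes hold the arguments of a {\em target function}, and a sink node must learn its value. The nodes communicate over the unit-capacity edges of a directed acyclic graph and may code over many instances at once. The best asymptotic number of error-free evaluations per network use is the {\em computing capacity}. This paper concerns the proof of a general upper bound on this quantity.

\subsection{Related Works}

Cut-set bounds for this model were introduced by Appuswamy \textit{et al.}~\cite{AFKZ}. Huang \textit{et al.}~\cite{HTYG} obtained a version valid for all networks and functions by counting the classes of inputs that a cut set must distinguish. Guang, Yeung, Yang, and Li \cite[Theorem~2]{GYYL} improved it by splitting the cut set into parts and introducing a further equivalence relation for each part. We call their result the {\em strong-partition bound}. It is now known not to be tight in general; see, e.g., \cite{GSZ}.

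The proof in \cite{GYYL} works with sequences of $k$ inputs. It defines both kinds of equivalence on sequences, proves a separation property for each, and decomposes the slices of a class of the first kind into products of classes of the second kind. It then reduces the resulting count to the case $k=1$, through a product formula and exchanges of products with maxima and sums. The recent account by Zhou and Fu \cite[Section~III-A]{ZF} summarizes the same route, quoting the separation properties and stating the reduction without proof.

Closest in spirit to the present paper is the work of Guang, Yang, and Zhang~\cite{GYZ}. They attach a characteristic graph to a strong partition, derive clique-entropy bounds for uniquely-decodable codes, and give a graph-theoretic explanation of the parameter in the strong-partition bound. The set $T$ used below consists of pairwise distinguishable inputs, a clique in graph language, and we claim no novelty for reading the parameter in this way. Such sets are the {\em fooling sets} of communication complexity~\cite{KN}. Taking Cartesian powers of a single fooling set is also a known device, used for block computation of Boolean functions by Kowshik and Kumar~\cite{KK}.

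\subsection{Contributions and Organization of the Paper}

We prove the strong-partition bound by showing that a code which computes $f$ also carries, without loss, $k$ letters from an alphabet $T$ of size $n_{C,f}$ across the cut set $C$. The proof consists of one identity and a decoder that uses it in two stages. The identity is the usual cut-set argument, as in \cite{HTYG}. The second stage substitutes messages on all but one part of the cut set, which is the idea behind \cite[Lemma~4]{GYYL}. The saving comes from restricting the inputs to $T$ at the outset. The equivalence relations on sequences, the decomposition of their classes, and the entire reduction to $k=1$ then become unnecessary. No graph products or entropies take their place, and no earlier result is assumed.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:bound} states the bound and discusses a misprint in the definition of a strong partition in the arXiv version of \cite{GYYL}. The proof is in Section~\ref{sec:proof}. Section~\ref{sec:butterfly} gives a direct proof of the non-achievability result \cite[Theorem~6]{GYYL}, and Section~\ref{sec:concl} concludes.

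\section{Model and Preliminaries}\label{sec:model}

\subsection{Network Function Computation Model}

A {\em network} $\mN$ is a finite directed acyclic graph, possibly with parallel edges, together with a set $S$ of source nodes and a sink node $\rho\notin S$. No edge enters a source node, and every node other than $\rho$ has a directed path to $\rho$. The target function is a map $f:\mA^S\to\mathcal{O}$, where $\mA$ and $\mathcal{O}$ are finite and $|\mA|\geq2$.

For $I\subseteq S$, let $\mA^{k\times I}$ be the set of matrices over $\mA$ with $k$ rows and with columns indexed by $I$. Matrices carry an arrow, and a set of source nodes used as a subscript selects the corresponding columns. Arguments are identified by their source nodes, so their order is immaterial. The function $f$ acts on matrices row by row.

In a {\em $(k,n)$ network code}, each source node holds its column of a matrix $\vec x\in\mA^{k\times S}$, and each edge $e$ carries a message $g_e\in\mA^n$. This message is obtained by applying a {\em local encoding function} to the column held by the tail of $e$ if the tail is a source node, and to the messages entering the tail otherwise. The code {\em computes} $f$ if some function of the messages entering $\rho$ equals $f(\vec x)$ for all $\vec x$. The computing capacity $\mC(\mN,f)$ is the supremum of $k/n$ over all such codes.\footnote{As in \cite{GYYL}, the edge alphabet is taken to be $\mA$. For another edge alphabet $\mathcal{B}$, only the right-hand side of \eqref{eq:finite} changes, to $|\mathcal{B}|^{n|C|}$.}

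\subsection{Cut Sets and Strong Partitions}

For a set $C$ of edges, put
\begin{align*}
I_C&=\{\sigma\in S:\ \text{every directed path from $\sigma$ to $\rho$ meets $C$}\},\\
K_C&=\{\sigma\in S:\ \text{some directed path from $\sigma$ to $\rho$ meets $C$}\}.
\end{align*}
Then $I_C\subseteq K_C$, and the messages on $C$ depend only on the columns indexed by $K_C$. We call $C$ a {\em cut set} if $I_C\neq\emptyset$, and write $\Lambda(\mN)$ for the family of cut sets.

\begin{defn}\label{def:strong}
A partition $\mP_C=\{C_1,\ldots,C_m\}$ of a cut set $C$ is {\em strong} if every $I_{C_l}$ is nonempty and
\begin{equation}\label{eq:strong}
I_{C_j}\cap K_{C_l}=\emptyset\qquad\text{whenever } j\neq l.
\end{equation}
\end{defn}

The partition $\{C\}$ is always strong. Given a strong partition, we abbreviate
\[
I=I_C,\qquad J=K_C\setminus I,\qquad I_l=I_{C_l},\qquad L=I\setminus(I_1\cup\cdots\cup I_m).
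\]
By \eqref{eq:strong}, $I$ is the disjoint union of $I_1,\ldots,I_m$ and $L$, and
\begin{equation}\label{eq:K}
K_{C_l}\subseteq I_l\cup L\cup J,\qquad 1\leq l\leq m.
\end{equation}

\section{The Strong-Partition Bound}\label{sec:bound}

\subsection{Statement of the Bound}

We recall the parameter $n_{C,f}$ of \cite{GYYL}. Fix a cut set $C$, a strong partition $\mP_C$, and $a_J\in\mA^J$. For $b\in\mA^I$, let $F(b)$ denote the function
\[
d\longmapsto f(b,a_J,d),\qquad d\in\mA^{S\setminus K_C}.
\]
A {\em class} is a nonempty level set of $F$. These are the $(I,a_J)$-equivalence classes of \cite{HTYG,GYYL}.

\begin{defn}\label{def:box}
Let $a_L\in\mA^L$. Two elements $b_{I_l},b'_{I_l}$ of $\mA^{I_l}$ are {\em $(I_l,a_L,a_J)$-equivalent} if
\[
F(b_{I_l},c,a_L)=F(b'_{I_l},c,a_L)\qquad\text{for all } c\in\mA^{I\setminus(I_l\cup L)}.
\]
A {\em box over $a_L$} is a set $\cl_1\times\cdots\times\cl_m\times\{a_L\}$ in which each $\cl_l$ is an $(I_l,a_L,a_J)$-equivalence class.
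\end{defn}

As $a_L$ varies, the boxes partition $\mA^I$. For a class $\Cl$, let $N(a_L,\Cl)$ be the number of boxes over $a_L$ that are contained in $\Cl$. Set
\begin{equation}\label{eq:n}
n_{C,f}=\max_{\mP_C}\ \max_{a_J\in\mA^J}\ \sum_{\Cl}\ \max_{a_L\in\mA^L}N(a_L,\Cl),
\end{equation}
where $\mP_C$ runs over the strong partitions of $C$ and $\Cl$ runs over the classes.\footnote{Changing one component at a time shows that $F$ is constant on each box, so $n_{C,f}\geq1$. This serves only to make the logarithm in \eqref{eq:bound} meaningful. A quotient with denominator $0$ is read as $+\infty$.}

\begin{thm}[{\cite[Theorem~2]{GYYL}}]\label{thm:main}
If a $(k,n)$ network code computes $f$ over $\mN$, then
\begin{equation}\label{eq:finite}
n_{C,f}^{\,k}\leq|\mA|^{n|C|}\qquad\text{for every } C\in\Lambda(\mN).
\end{equation}
Consequently, for every network $\mN$ and every target function $f$,
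\begin{equation}\label{eq:bound}
\mC(\mN,f)\leq\min_{C\in\Lambda(\mN)}\frac{|C|}{\log_{|\mA|}n_{C,f}}.
\end{equation}
\end{thm}

\subsection{On the Definition of a Strong Partition}

Definition~2 in the arXiv version of \cite{GYYL} has $I_{C_j}\cap I_{C_l}=\emptyset$ in place of \eqref{eq:strong}. The proof there, however, uses that the messages on $C_l$ do not depend on the source nodes in $I_{C_j}$, which is what \eqref{eq:strong} guarantees. Later work quotes the theorem with \eqref{eq:strong}; see, e.g., \cite[Section~III-A]{ZF}. So the correction is not ours. The next example shows that it cannot be avoided, because the bound is false under the literal reading.

\begin{example}
Let $\mA=\{1,2,3\}$ and $f(x_1,x_2,x_3,x_4)=x_{x_4}$. The network has edges $e_i=(\sigma_i,v)$ for $1\leq i\leq4$, $e_5=(v,\rho)$, and $e_6=(\sigma_4,\rho)$. Node $v$ can evaluate $f$ and forward the value, so $\mC(\mN,f)\geq1$.

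Take $C_1=\{e_5\}$ and $C_2=\{e_4,e_6\}$. The sets $I_1=\{\sigma_1,\sigma_2,\sigma_3\}$ and $I_2=\{\sigma_4\}$ are disjoint, and $J=L=\emptyset$. Any two triples $(x_1,x_2,x_3)$ are told apart by some index $x_4$, and any two indices are told apart by the triple $(1,2,3)$. Hence there are $3^4$ boxes, all singletons. Admitting this partition in \eqref{eq:n} would give $\mC(\mN,f)\leq3/4$. Condition \eqref{eq:strong} excludes it, since $\sigma_4\in I_{C_2}\cap K_{C_1}$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a cut set $C$, and fix $\mP_C$ and $a_J$ attaining the maximum in \eqref{eq:n}. For each class $\Cl$, choose one $a_L$ maximizing $N(a_L,\Cl)$, and pick one point from each box over this $a_L$ contained in $\Cl$. The points picked form a set $T\subseteq\mA^I$ of size $n_{C,f}$ such that
\begin{itemize}
\item[(a)] for $b\in T$, the value $F(b)$ determines $b_L$;
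\item[(b)] no box contains two points of $T$.
\end{itemize}

Now take a $(k,n)$ code that computes $f$. Give the source nodes in $I$ an arbitrary matrix $\vec b\in\mA^{k\times I}$, and give the other source nodes the same row $(a_J,d)$ in all $k$ positions. By \eqref{eq:K}, the tuple of messages on $C_l$ is a function $\gamma_l(\vec b_{I_l},\vec b_L)$ that does not involve $d$. Trace the messages entering $\rho$ backwards through the local encoding functions, stopping at the edges of $C$. By the definition of $I$, no source node in $I$ is reached, so the output at $\rho$ is determined by $d$ and the messages on $C$. Letting $d$ vary, we obtain a function $\Phi$ such that
\begin{equation}\label{eq:key}
F(\vec b)=\Phi\big(\gamma_1(\vec b_{I_1},\vec b_L),\ldots,\gamma_m(\vec b_{I_m},\vec b_L)\big)
\qquad\text{for all }\vec b\in\mA^{k\times I},
\end{equation}
where $F$ acts row by row.

Suppose that all rows of $\vec b$ lie in $T$. We recover $\vec b$ from the messages $u_l=\gamma_l(\vec b_{I_l},\vec b_L)$, $1\leq l\leq m$, in two stages.
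\begin{enumerate}
\item Evaluate $\Phi(u_1,\ldots,u_m)=F(\vec b)$. By (a), this gives $\vec b_L$.
\item For each $l$ and each $c\in\mA^{I\setminus(I_l\cup L)}$, let $\vec c$ consist of $k$ rows equal to $c$. Keep $u_l$, and replace every other $u_j$ by $\gamma_j(\vec c_{I_j},\vec b_L)$, which we can now compute. By \eqref{eq:key}, applying $\Phi$ to the new tuple gives $F(\vec b_{I_l},\vec c,\vec b_L)$.
\end{enumerate}
For every row $b$ of $\vec b$, we now know $b_L$ and the $m$ functions $c\mapsto F(b_{I_l},c,b_L)$. By Definition~\ref{def:box}, these specify the box containing $b$, and by (b) they specify $b$.

Thus the $|T|^k$ matrices with rows in $T$ produce distinct messages on $C$, so $n_{C,f}^{\,k}=|T|^k\leq|\mA|^{n|C|}$. This is \eqref{eq:finite}, and taking logarithms gives \eqref{eq:bound}. \hfill$\blacksquare$

\begin{example}
Consider the network used in Examples~2 and~3 of \cite{GYYL}. One relay receives an edge from each of $\sigma_1,\sigma_2$, another receives an edge from each of $\sigma_2,\sigma_3$, and each relay has one edge to $\rho$. Partition the two edges entering $\rho$ into singletons, so that $L=\{\sigma_2\}$. For the arithmetic sum of three bits, the construction gives
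\[
T=\{000,\ 100,\ 001,\ 110,\ 011,\ 111\}.
\]
On $T$, the middle bit is $1$ exactly when the sum is at least $2$. The first stage therefore finds $x_2$, the second finds $x_1$ and $x_3$, and $\mC(\mN,f)\leq2/\log_26$. For $f=(x_1+\lambda x_3,\,x_2)$ over $\mathbb{F}_q$ with $\lambda\neq0$, the construction gives $T=\mathbb{F}_q^3$, and so $\mC(\mN,f)\leq2/3$.
\end{example}

\section{The Reverse Butterfly Network}\label{sec:butterfly}

The reverse butterfly network has source nodes $\sigma_1,\sigma_2$ and edges
\begin{gather*}
e_1=(\sigma_1,v_3),\quad e_2=(\sigma_1,v_1),\quad e_3=(\sigma_2,v_1),\quad e_4=(\sigma_2,v_4),\quad e_5=(v_1,v_2),\\
e_6=(v_2,v_3),\quad e_7=(v_2,v_4),\quad e_8=(v_3,\rho),\quad e_9=(v_4,\rho).
\end{gather*}
The following result was proved in \cite{GYYL} by splitting the network in two and applying \eqref{eq:bound} to a function induced by the code. Our argument starts from the same bijectivity observations and the same use of the all-zero output, but needs neither the splitting nor the bound.

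\begin{thm}[{\cite[Theorem~6]{GYYL}}]\label{thm:butterfly}
For $\mA=\{0,1\}$ and $f=\max$ over the reverse butterfly network, the right-hand side of \eqref{eq:bound} equals $2$, while every $(k,n)$ code that computes $f$ has $k<2n$.
\end{thm}

\begin{IEEEproof}
A strong partition has $m\leq|S|=2$ parts. Each part has at least two edges, because each source node has two edge-disjoint paths to $\rho$. If $m=2$, the sum in \eqref{eq:n} is at most $|\mA^I|=4$. If $m=1$, the boxes are the classes. There are then at most two of them, since either $|I|=1$, or $I=S$ and the classes are the level sets of $f$. Hence every quotient in \eqref{eq:bound} is at least $2$, and $C=\{e_8,e_9\}$ gives equality.

Take a $(k,n)$ code that computes $f$. Let $x,y\in\mA^k$ be the columns of $\sigma_1,\sigma_2$, write $g_i$ for $g_{e_i}$, and put $M=\mA^n$. There are functions $\alpha,\beta:M^2\to M$ with
\[
g_8=\alpha(g_1,g_5),\qquad g_9=\beta(g_4,g_5).
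\]
Since $f(x,0)=x$ and $f(0,y)=y$, the maps
\[
x\mapsto\big(g_1(x),g_5(x,0)\big),\qquad
y\mapsto\big(g_4(y),g_5(0,y)\big),\qquad
y\mapsto\big(g_4(y),g_3(y)\big)
\]
from $\mA^k$ to $M^2$ are injective. So $k\leq2n$. Suppose $k=2n$, so that all three are bijections.

Fix $w\in M$ with $w\neq g_5(0,0)$. Among the inputs $(x,0)$ with $g_5=w$, the message $g_1$ takes each value in $M$ exactly once. These inputs have distinct outputs and a common $g_9$, so their messages $g_8$ are distinct. Hence $\alpha(\cdot,w)$ is a permutation of $M$, and by symmetry so is $\beta(\cdot,w)$. We can therefore choose $p,r\in M$ with
\[
\alpha(p,w)=g_8(0,0),\qquad\beta(r,w)=g_9(0,0).
\]
By the first and third bijections, there are $x$ and $y$ with
\[
g_1(x)=p,\qquad g_5(x,0)=w,\qquad g_4(y)=r,\qquad g_3(y)=g_3(0).
\]
The last equality gives $g_5(x,y)=g_5(x,0)=w$. So $\rho$ receives the same messages for $(x,y)$ as for $(0,0)$. Then $f(x,y)=0$, which forces $x=y=0$ and contradicts $w\neq g_5(0,0)$.
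\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have derived the strong-partition bound from a lossless decoding statement. On a suitable set of $n_{C,f}$ inputs, the class of an input reveals the symbols of the source nodes in $L$. Once these are known, each part of the cut set can be examined separately. The argument applies to all block lengths at once. We have also shortened the proof that no code attains rate $2$ for the binary maximum over the reverse butterfly network. Like the original, that proof does not decide whether rate $2$ can be approached asymptotically.

\begin{thebibliography}{9}

\bibitem{AFKZ}
R.~Appuswamy, M.~Franceschetti, N.~Karamchandani, and K.~Zeger, ``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011; arXiv:0912.2820.

\bibitem{HTYG}
C.~Huang, Z.~Tan, S.~Yang, and X.~Guang, ``Comments on cut-set bounds on network function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018; arXiv:1501.01084.

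\bibitem{GYYL}
X.~Guang, R.~W. Yeung, S.~Yang, and C.~Li, ``Improved upper bound on the network function computing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019. Statement numbers refer to arXiv:1710.02252.

\bibitem{GSZ}
X.~Guang, X.~Sun, and R.~Zhang, ``Distributed source coding for compressing vector-linear functions,'' arXiv:2508.02996, 2025.

\bibitem{ZF}
Q.~Zhou and F.-W. Fu, ``Coding bounds for robust network function computation,'' arXiv:2612.13139, 2026.

\bibitem{GYZ}
X.~Guang, J.~Yang, and R.~Zhang, ``Uniquely-decodable coding for zero-error network function computation,'' arXiv:2509.10775, 2025.

\bibitem{KN}
E.~Kushilevitz and N.~Nisan, \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{KK}
H.~Kowshik and P.~R. Kumar, ``Optimal computation of symmetric Boolean functions in tree networks,'' arXiv:1004.5570, 2010.

\end{thebibliography}

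\end{document}
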